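\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bR}{{\mathbf R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillations for the predator--prey system]{Instability and limit cycles for the Lotka--Volterra predator--prey system with Dirichlet Laplace or fractional Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lotka--Volterra predator--prey system with constant coefficients, logistic self-limitation and zero Dirichlet condition. It is a long-standing question whether its coexistence state is always stable. We prove that the answer is negative in every bounded domain of every dimension, including the interval, both for the Laplacian and for the fractional Laplacian. If the prey diffuses sufficiently faster than the predator, then for an open set of reaction coefficients the coexistence state is unique and unstable, and a generic solution has no limit as time goes to infinity. We also construct, for an open set of coefficients, an exponentially stable positive periodic solution.
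\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\BR^n$ ($n\ge1$) be a bounded domain, let $\alpha\in(0,1]$, and let $d_i,a_i,b_i,c_i$, $i=1,2$, be positive constants. This paper concerns the behaviour, as $t\to\infty$, of nonnegative solutions to the predator--prey system
\begin{equation}\label{LV}
\left\{\begin{array}{ll}
\partial_tu-d_1\Delta^\alpha u=u(a_1-b_1u-c_1v)&\mbox{in }D\times(0,\infty),\smallskip\\
\partial_tv-d_2\Delta^\alpha v=v(-a_2+c_2u-b_2v)&\mbox{in }D\times(0,\infty),\smallskip\\
u=v=0&\mbox{in }(\BR^n\setminus D)\times(0,\infty).
\end{array}\right.
\end{equation}
Here $\Delta^\alpha=-(-\Delta)^\alpha$. For $\alpha=1$ this is the classical diffusive Lotka--Volterra model with a hostile boundary. A steady state with both components positive is called a \emph{coexistence state}.

Without the predator, \eqref{LV} is a logistic equation, and every solution converges to a steady state. Dancer and Du \cite{DD} found that steady states of certain predator--prey models, and those of logistic equations with a large exponent, lead to the same free boundary problem. On the logistic side the dynamics is well understood. Rodrigues and Tavares \cite{RT} for $\alpha=1$, and Klimsiak \cite{K} for $\alpha<1$, proved that convergence to equilibrium persists in the limiting obstacle problem. We ask whether the predator--prey system itself converges.

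For the Laplacian with Neumann conditions it does, whatever the diffusion rates, because Volterra's Lyapunov function is available (see \cite{Ha,MR}). With Dirichlet conditions that argument breaks down, and the stability of coexistence states has been studied since the early 1980s \cite{CGS}. Their existence is well understood \cite{BB,D84}. L\'opez-G\'omez and Pardo \cite{LP} proved uniqueness on an interval, and the radial case was treated in \cite{DLO}; see \cite{LM} for a recent account. Stability is known in special situations, for instance near bifurcation points \cite{CGS,Y}, in some singular limits \cite{D93}, and when $u$ and $v$ are proportional \cite{HLS}. To our knowledge, the general stability question has remained open even on an interval. The closest result is due to Lou and Xin \cite{LX}. They recently constructed spatially heterogeneous coefficients for which the one-dimensional Neumann problem has an unstable coexistence state and undergoes a Hopf bifurcation. In \eqref{LV} there are no coefficient functions to design, and we do not design the domain either.

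We prove that for \emph{every} bounded domain $D$ and every $\alpha\in(0,1]$ there is $R=R(D,\alpha)$ such that the following holds whenever $d_1>Rd_2$.
\begin{enumerate}
\item[(i)] For a nonempty open set of coefficients $(a_i,b_i,c_i)_{i=1,2}$, system \eqref{LV} has exactly one coexistence state, and this state is linearly unstable. The initial data whose solutions converge as $t\to\infty$ form a meagre set (Theorem \ref{main1}).
\item[(ii)] For a nonempty open set of coefficients, system \eqref{LV} has exactly one coexistence state and also a positive nonconstant time-periodic solution, which is exponentially orbitally stable (Theorem \ref{main2}).
\end{enumerate}
If $\alpha=1$ and $D$ is an interval or a ball, then (i) and (ii) hold for the same coefficients. Our constant $R$ is not explicit, and we do not decide the case $d_1=d_2$.

The mechanism is as follows. When $d_1/d_2$ is large, the prey has the form $A(t)\varphi$, where $\varphi$ is the principal Dirichlet eigenfunction. If $A$ varies slowly, the predator has the form $N(t)\psi_A$, where $\psi_A$ is the $L^2$-normalised ground state of $-(\Delta^\alpha)_{|D}-A\varphi$. The prey is then eaten at the per capita rate $Nk(A)$, where $k(A)=\int_D\varphi^2\psi_A$. Our key observation is that
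\begin{equation}\label{key}
k(A)\to0\quad\mbox{as }A\to\infty.
\end{equation}
This is a statement about exploding potentials, in the spirit of \cite[Theorem 3.1]{K}. There the potential vanishes on a subdomain, and the ground states converge. Here, after adding a constant, it vanishes only on a null set, and the ground states concentrate. By \eqref{key}, $k$ decreases somewhere. In that range the predator acts as if it had a saturating functional response, which is the classical cause of cycles in models without diffusion \cite{RM}.

Two known ideas are used to turn this into a proof. One is the passage to a shadow system (see \cite{N,HS}). The other is the construction of relaxation cycles from an entry--exit relation, developed for ordinary differential equations in \cite{DS,Hs,HR,LLSY}, among others. Our shadow system is infinite-dimensional, and $A$ does not vary slowly during an outbreak of the predator, so we prove the required convergence of Poincar\'e maps directly.

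\section{Preliminary results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(D)$. A dot denotes the derivative in time. The positive constants $C,c$ may change from line to line. Differential inequalities for norms are understood almost everywhere.

\subsection{The operator}

Let $L=-(\Delta^\alpha)_{|D}$ be the self-adjoint operator associated with the closure of the form $\int|\xi|^{2\alpha}|\hat f(\xi)|^2\,d\xi$, $f\in C_c^\infty(D)$. The semigroup $e^{-tL}$ is sub-Markovian and has a strictly positive kernel bounded by $Ct^{-n/(2\alpha)}$. Hence $L$ has compact resolvent. For real $V\in L^\infty$, the lowest eigenvalue of $L+V$ is simple and has a strictly positive eigenfunction, and no other eigenvalue has a nonnegative eigenfunction. By the Feynman--Kac formula,
\begin{equation}\label{sup}
(L+V)f=0,\quad V\ge-C_0\quad\Longrightarrow\quad\|f\|_\infty\le Ce^{C_0}\|f\|.
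\end{equation}
We denote by $\lambda_1>0$ the lowest eigenvalue of $L$, and by $\varphi$ its positive eigenfunction with $\|\varphi\|=1$.

Fix $q>\max\{2,n/\alpha\}$. On $L^q$ the semigroup is analytic and compact, with the same spectrum as on $L^2$ (see \cite[Sections 1.4, 1.6]{Da}). Let $E$ be the domain of $L^{1/2}$ in $L^q$, and put $\bE=E\times E$. Since $\|e^{-tL}\|_{L^q\to L^\infty}\le Ct^{-n/(2\alpha q)}$, we have $E\subset L^\infty$.

\subsection{Solutions and stability}

Solutions are understood in the mild sense. By \cite[Chapter 3]{He}, system \eqref{LV} generates a local semiflow on $\bE$. For $t>0$ it is compact, and smooth in time, data and parameters. By comparison, data in $L^\infty_+\times L^\infty_+$ give global, bounded, nonnegative solutions, whose orbits for $t\ge1$ are precompact in $\bE$. A component which is initially nontrivial is strictly positive for $t>0$. The time-one map is locally Lipschitz from $L^\infty\times L^\infty$ to $\bE$. Steady states are always assumed bounded.

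\begin{definition}
A steady state is \emph{linearly unstable} if its linearisation has an eigenvalue with positive real part. A nonconstant periodic solution is \emph{linearly stable} if the derivative of its Poincar\'e map has spectral radius less than one.
\end{definition}

A linearly stable periodic solution is orbitally stable, and every solution starting near it converges exponentially to one of its time translates (see \cite[Section 8.2]{He}).

\begin{lemma}\label{fix}
Let $\bar x$ be a point of a Banach space, and let $\mathcal T$ be a bounded operator with $I-\mathcal T$ invertible. For $\pi$ near $\pi_0$, let $P_\pi$ be $C^1$ maps on a neighbourhood of $\bar x$ such that
\[
P_\pi(x)\to\bar x,\qquad DP_\pi(x)\to\mathcal T\mbox{ in norm},\qquad\mbox{as }(\pi,x)\to(\pi_0,\bar x).
\]
Then, for $\pi$ near $\pi_0$, $P_\pi$ has exactly one fixed point $x_\pi$ in a fixed ball around $\bar x$, and $x_\pi\to\bar x$. If $\mathcal T$ has spectral radius less than one, then so does $DP_\pi(x_\pi)$, and $P_\pi^j(\bar x)\to x_\pi$ as $j\to\infty$.
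\end{lemma}
\begin{proof}
The map $x\mapsto x+(I-\mathcal T)^{-1}(P_\pi(x)-x)$ is a contraction of a small ball. In the second case $P_\pi$ itself is a contraction of a small ball, in an equivalent norm for which $\|\mathcal T\|<1$.
\end{proof}

\section{Eigenfunctions and eigenvalues}

For $A\in\BR$, let $-\Lambda(A)$ be the lowest eigenvalue of $L-A\varphi$, and let $\psi_A>0$ be its eigenfunction with $\|\psi_A\|=1$. Both are real-analytic in $A$. Set
\[
H_A=L-A\varphi+\Lambda(A),\qquad k(A)=(\varphi^2,\psi_A)>0.
\]
Differentiating $H_A\psi_A=0$ and $\|\psi_A\|=1$ with respect to $A$ gives
\begin{equation}\label{pert}
\Lambda'(A)=(\varphi\psi_A,\psi_A)>0,\qquad H_A\psi_A'=(\varphi-\Lambda'(A))\psi_A,\qquad(\psi_A',\psi_A)=0.
\end{equation}

\begin{lemma}\label{null}
The function $\varphi$ is real-analytic and nonconstant in $D$. In particular, its level sets in $D$ have Lebesgue measure zero.
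\end{lemma}
\begin{proof}
This is classical for $\alpha=1$. For $\alpha<1$ we use the standard iteration of Caccioppoli's inequality. The Caffarelli--Silvestre extension $U$ of $\varphi$ (see \cite{CS}) is a weak solution of
\[
\mathrm{div}(y^{1-2\alpha}\nabla U)=0\ \mbox{ for }y>0,\qquad -y^{1-2\alpha}\partial_yU=c_\alpha\lambda_1U\ \mbox{ on }D\times\{0\}.
\]
Fix a ball of radius $3\varrho\le1$ in $D$. Let $|\cdot|_s$ be the $L^2(y^{1-2\alpha})$ norm on the concentric upper half-ball of radius $s$. Every solution $V$ of this problem satisfies $|\nabla V|_s\le Ch^{-1}|V|_{s+h}$ for $s<s+h\le2\varrho$. To see this, test with $\chi^2V$ for a cut-off function $\chi$, and absorb the boundary term by the trace inequality
\[
\int_{y=0}W^2\le\eta\int y^{1-2\alpha}|\nabla W|^2+C_\eta\int y^{1-2\alpha}W^2 .
\]
Difference quotients in $x$, and hence all $x$-derivatives of $U$, solve the same problem. Iterating with $h=\varrho/(j+1)$ and taking traces, we bound the derivatives of $\varphi$ of order $j$ by $(C(j+1))^{j+1}$ in $L^2$ of the ball of radius $\varrho/2$. Thus $\varphi$ is analytic.

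If $\varphi$ were constant in $D$, then by the equation so would be $x\mapsto\int_{D^c}|x-x'|^{-n-2\alpha}\,dx'$. This function is strictly subharmonic in $D$, a contradiction.
\end{proof}

\begin{theorem}\label{conc}
We have $\Lambda(A)\to\infty$ and $k(A)\to0$ as $A\to\infty$.
\end{theorem}
\begin{proof}
Let $M=\|\varphi\|_\infty$ and $\eta>0$. A test function supported in the open set $\{\varphi>M-\eta\}$ gives $\Lambda(A)\ge A(M-\eta)-C_\eta$ for $A>0$. On the other hand, $\Lambda(A)\le A(\varphi\psi_A,\psi_A)$. Hence $\Lambda(A)\to\infty$ and $\int_D(M-\varphi)\psi_A^2\to0$. By the Cauchy--Schwarz inequality,
\[
\int_D\psi_A\le|\{\varphi>M-\eta\}|^{1/2}+\Big(\frac{|D|}{\eta}\int_D(M-\varphi)\psi_A^2\Big)^{1/2}.
\]
Let $A\to\infty$, then $\eta\to0$, and use Lemma \ref{null}.
\end{proof}

By Theorem \ref{conc} we can fix, for the rest of the paper, a number $A_*>0$ such that
\begin{equation}\label{Astar}
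k'(A_*)<0,\qquad m_*:=\Lambda(A_*)>0.
\end{equation}
We put $\psi_*=\psi_{A_*}$ and $\rho(A)=\Lambda(A)-m_*$. Then $\rho'>0$, and $\rho(A)$ has the sign of $A-A_*$.

\section{The shadow system}

Take $d_2t$, $c_2u/d_2$, $c_1v/d_2$ as the new $t,u,v$. Then \eqref{LV} becomes
\begin{equation}\label{eps}
\dot u=-\varepsilon^{-1}(L-\lambda_1)u+u(r-bu-v),\qquad\dot v=-Lv+v(u-m-\delta v),
\end{equation}
with parameters
\begin{equation}\label{par}
\pi=(\varepsilon,\delta,r,b,m)=\Big(\frac{d_2}{d_1},\ \frac{b_2}{c_1},\ \frac{a_1-d_1\lambda_1}{d_2},\ \frac{b_1}{c_2},\ \frac{a_2}{d_2}\Big).
\end{equation}
Let $m=m_*$ and $b=r\kappa/\int_D\varphi^3$, where $\kappa>0$. As $\varepsilon,\delta\to0$ we formally get $u=A(t)\varphi$, where
\begin{equation}\label{sh}
\dot A=rg(A)-A(\varphi^2,v),\qquad\dot v=-Lv+(A\varphi-m_*)v,\qquad g(A)=A(1-\kappa A).
\end{equation}
This limit is justified in Section \ref{sec6}. System \eqref{sh} generates a local semiflow on $\BR\times L^2$, compact and smooth for $t>0$. It preserves the conditions $A>0$ and $v\ge0$.

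\subsection{The steady state}

For $r>0$ and $0<\kappa<1/A_*$, system \eqref{sh} has the steady state
\[
z_*=(A_*,N_*\psi_*),\qquad N_*=r(1-\kappa A_*)/k(A_*).
\]
By \eqref{Astar}, all small $\kappa>0$ satisfy
\begin{equation}\label{beta}
\beta:=\kappa+(1-\kappa A_*)\frac{k'(A_*)}{k(A_*)}<0.
\end{equation}

\begin{proposition}\label{lin}
Zero is not an eigenvalue of the linearisation of \eqref{sh} at $z_*$. If \eqref{beta} holds and $r$ is small, then the linearisation has a nonreal eigenvalue with positive real part.
\end{proposition}
\begin{proof}
With $H=H_{A_*}$, the eigenvalue problem is
\[
\sigma\xi=-r\kappa A_*\xi-A_*(\varphi^2,y),\qquad(\sigma+H)y=N_*\xi\varphi\psi_*,
\]
the scalar product being extended bilinearly. Let $\sigma=0$. Testing the second equation with $\psi_*$ gives $\xi=0$. Then $y$ is a multiple of $\psi_*$, and the first equation gives $y=0$.

For small $\sigma\ne0$, \eqref{pert} yields
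\[
(\sigma+H)^{-1}(\varphi\psi_*)=\sigma^{-1}\Lambda'(A_*)\psi_*+\psi'_{A_*}-\sigma(\sigma+H)^{-1}\psi'_{A_*}.
\]
Since $\psi'_{A_*}\perp\psi_*$, the function $(\sigma+H)^{-1}\psi'_{A_*}$ is analytic near $\sigma=0$. Therefore a small $\sigma\neq0$ is an eigenvalue provided that
\[
\sigma^2+rA_*\beta\sigma+r\Omega^2+r\sigma^2f(\sigma)=0,\qquad\Omega^2=A_*(1-\kappa A_*)\Lambda'(A_*)>0,
\]
where $f$ is analytic near $0$ and independent of $r$. The implicit function theorem, applied to $\sigma/\sqrt r$ as a function of $\sqrt r$, gives a root
\[
\sigma=i\Omega\sqrt r-\tfrac12A_*\beta r+O(r^{3/2}).\qedhere
\]
\end{proof}

\subsection{Moving coordinates}

Whenever $N:=(v,\psi_A)>0$, we write
\[
v=N(\psi_A+w),\qquad w\perp\psi_A,\qquad\ell=\log N.
\]
Put $\tilde H_A=H_A+(\cdot,\psi_A)\psi_A$, so that $\tilde H_Aw=H_Aw$. The second equation in \eqref{sh} reads $\dot v=(\rho(A)-H_A)v$, so \eqref{sh} becomes
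\begin{equation}\label{mov}
\begin{aligned}
\dot A&=rg(A)-AN\big(k(A)+(\varphi^2,w)\big),\\
\dot\ell&=\rho(A)+\dot A\,(\psi_A',w),\\
\dot w&=-\tilde H_Aw-\dot A\big[\psi_A'+(\psi_A',w)(\psi_A+w)\big].
\end{aligned}
\end{equation}
Suppose that $A$ stays in a compact interval $J\subset(0,\infty)$ and that $r,N,\|w\|\le1$. Then $\tilde H_A\ge\gamma$ for some $\gamma=\gamma(J)>0$, and hence
\begin{equation}\label{west}
\tfrac d{dt}\|w\|\le-\gamma\|w\|+C(r+N).
\end{equation}
Let $Z$ solve the linearisation of \eqref{sh} along such a solution. We call the corresponding variations $(\xi,\zeta,\omega)$ of $(A,\ell,w)$ the \emph{coordinates} of $Z$. Thus
\begin{equation}\label{coord}
Z=\big(\xi,\ N[\zeta(\psi_A+w)+\xi\psi_A'+\omega]\big).
\end{equation}
The operator $\tilde H_A-L$ is bounded and smooth in $A$. Differentiating \eqref{mov}, we therefore get
\begin{equation}\label{var}
\begin{aligned}
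|\dot\xi-rg'(A)\xi|&\le CN(|\xi|+|\zeta|+\|\omega\|),\\
|\dot\zeta-\rho'(A)\xi|&\le C\mathcal R,\\
\tfrac d{dt}\|\omega\|&\le-\gamma\|\omega\|+C\mathcal R,
\end{aligned}
\end{equation}
where $\mathcal R=(r+N+\|w\|)(|\xi|+\|\omega\|)+N|\zeta|$. In particular, $|\dot\xi|\le C\mathcal R$.

\begin{lemma}\label{forw}
In the above situation, assume that on an interval $[t_0,t_*)\subset[0,\infty)$,
\[
rt\le C_0,\qquad N\le C_0e^{-ct},\qquad\|w\|\le C_0(r+e^{-ct}),
\]
and that $|\xi|+|\zeta|+\|\omega\|\le C_0$ at $t_0$. Then on this interval
\[
|\xi|+\|\omega\|\le C,\qquad|\zeta|\le C(1+t),\qquad|\dot\xi-rg'(A)\xi|\le C(1+t)e^{-ct},
\]
with $C$ independent of $r\ge0$ and $t_*\le\infty$.
\end{lemma}
\begin{proof}
Let $M(t)=1+\sup_{[t_0,t]}(|\xi|+\|\omega\|)$. By \eqref{var}, $|\dot\zeta|\le CM+Ce^{-ct}|\zeta|$, so $|\zeta|\le C(1+t)M$. Hence $\mathcal R\le C(r+(1+t)e^{-ct})M$. Since $\frac d{dt}(|\xi|+\|\omega\|)\le C\mathcal R$, Gronwall's lemma shows that $M$ is bounded. The remaining bounds follow.
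\end{proof}

\subsection{Outbreaks}

In this subsection $r=0$. Then $\kappa$ plays no role, and every point $(s,0)$ is a steady state.

\begin{proposition}\label{out}
For $s>A_*$ there is a solution $z_s=(A_s,v_s)$ of \eqref{sh} on $\BR$, smooth in $s$, with $A_s(0)=A_*$, $v_s>0$, $\dot A_s<0$, and the following properties.
\begin{enumerate}
\item[\rm(i)] As $t\to-\infty$, $z_s-(s,0)=O(e^{\rho(s)t})$. Every solution with this property and with $N>0$ is a time translate of $z_s$.
\item[\rm(ii)] As $t\to-\infty$, $\partial_sz_s-(1,0)=O(|t|e^{\rho(s)t})$. Every solution of the linearised equation along $z_s$ which is $O(|t|e^{\rho(s)t})$ is a multiple of $\dot z_s$.
\item[\rm(iii)] There is $B(s)\in(0,A_*)$ such that $A_s-B(s)$, $N$ and $w$ tend to zero exponentially as $t\to\infty$.
\item[\rm(iv)] If $Z$ solves the linearised equation along $z_s$ with $Z(0)=(0,y)$, then its first component converges as $t\to\infty$, uniformly for $\|y\|\le1$, to a bounded linear functional $\Gamma_sy$. The function $B$ is $C^1$, and $B'(s)=\Gamma_s\partial_sv_s(0)$.
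\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1.} We construct the strong unstable curve of $(s,0)$. Write $\rho=\rho(s)$. The equation for $x=z-(s,0)$ is $\dot x=\mathcal A_sx+Q(x)$, where
\[
\mathcal A_s(\xi,y)=\big(-s(\varphi^2,y),\ (\rho-H_s)y\big),\qquad Q(\xi,y)=\xi\big(-(\varphi^2,y),\ \varphi y\big).
\]
The number $\rho>0$ is a simple eigenvalue of $\mathcal A_s$, with eigenvector $e_s=(-sk(s)/\rho,\psi_s)$. The rest of the spectrum lies strictly to its left. Consequently, the solutions with $x=O(e^{\rho t})$ as $t\to-\infty$ are those satisfying
\begin{equation}\label{LP}
x(t)=\mu_0e^{\rho t}e_s+\int_{-\infty}^te^{(t-\tau)\mathcal A_s}Q(x(\tau))\,d\tau
\end{equation}
for some $\mu_0\in\BR$. Fix $\rho_1\in(\rho,2\rho)$. For large $t_0$, \eqref{LP} is a contraction equation for $x-\mu_0e^{\rho t}e_s$ in the norm $\sup_{t\le-t_0}e^{-\rho_1t}\|\cdot\|$, and locally it depends smoothly on $s$. The value $\mu_0=0$ gives $x=0$, and $\mu_0<0$ gives $N<0$ near $-\infty$. All $\mu_0>0$ give translates of one solution. This proves (i) and the first claim of (ii).

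In the same way, a linearised solution which is $O(|t|e^{\rho t})$ satisfies the linearisation of \eqref{LP}, and is determined by the coefficient of $e^{\rho t}e_s$. So such solutions are the multiples of $\dot z_s$.

Let $U(t,\tau)$ be the evolution operator of the linear equation for $v$. It is positivity improving, and its norm is at most $\exp\int_\tau^t\rho(A)$, which is $O(e^{-\rho\tau})$ as $\tau\to-\infty$. Hence
\begin{equation}\label{pos}
v(t)=\lim_{\tau\to-\infty}\mu_0e^{\rho\tau}U(t,\tau)\psi_s .
\end{equation}
Thus $v>0$ and $\dot A<0$, and the solution extends to all $t\in\BR$.

{\bf Step 2.} We have
\begin{equation}\label{mass}
\tfrac d{dt}\big(A+(\varphi,v)\big)=-(\lambda_1+m_*)(\varphi,v).
\end{equation}
So $(\varphi,v)$ and $(\varphi^2,v)$ are integrable in time, and $A$ decreases to a limit $B>0$. Write $v=n_0\psi_B+v^\perp$ with $v^\perp\perp\psi_B$, and put $\eta=\|\varphi\|_\infty(A-B)\to0$. Since $(A-B)\varphi v\ge0$,
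\[
\dot n_0\ge\rho(B)n_0,\qquad\tfrac d{dt}\|v^\perp\|\le(\rho(B)-\gamma)\|v^\perp\|+\eta(n_0+\|v^\perp\|).
\]
It follows that $\|v^\perp\|/n_0\to0$. Therefore $w\to0$, and $n_0$ is integrable because $(\varphi,v)$ is. The first inequality now forces $\rho(B)<0$, that is, $B<A_*$. So $A$ crosses $A_*$ exactly once, transversally, and we translate this time to $0$. The translation is smooth in $s$ and does not affect (i) and (ii).

The inequality $\frac d{dt}\|v\|\le\rho(A)\|v\|$ and \eqref{west} give the exponential decay in (iii), locally uniformly in $s$. By Lemma \ref{forw} with $r=0$, the solution in (iv) satisfies $|\dot\xi|\le C(1+t)e^{-ct}\|y\|$, again locally uniformly in $s$. This defines $\Gamma_s$. Taking $Z=\partial_sz_s$ shows that $\partial_sA_s(t)$ converges locally uniformly in $s$ as $t\to\infty$, which proves (iv).
\end{proof}

\begin{lemma}\label{small}
We have $B(s)\to A_*$ as $s\searrow A_*$. Moreover, for $s$ close to $A_*$,
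\[
\int_{B(s)}^s\frac{\rho(A)}A\,dA<0.
\]
\end{lemma}
\begin{proof}
Let $h=s-A_*$ be small. Along $z_s$ we have $N,w\to0$ as $t\to-\infty$. Consider the maximal time interval starting at $-\infty$ on which $A>A_*-2h$, $N<h$ and $\|w\|<1$. Let $\bar N$ be the supremum of $N$ on it. By \eqref{west}, $\|w\|\le C\bar N$ there. Taking $A$ as the independent variable in \eqref{mov}, we get
\[
\frac{dN}{dA}=-\frac{\rho(A)}{A(k(A)+(\varphi^2,w))}+N(\psi_A',w)=-\frac{\rho(A)}{Ak(A)}+O(h\bar N).
\]
Hence
\[
N=\int_A^s\frac{\rho(a)}{ak(a)}\,da+O(h^2\bar N).
\]
This gives $\bar N=O(h^2)$. At $A=A_*-2h$ the right-hand side would be negative. So the maximal interval is all of $\BR$, and $B(s)\ge A_*-2h$. Letting $t\to\infty$, we find $\int_{B(s)}^s\rho/(Ak)\,dA=O(h^4)$. Therefore, by \eqref{Astar},
\[
\int_{B(s)}^s\frac{\rho(A)}A\,dA=\int_{B(s)}^s\frac{\rho(A)\,(k(A)-k(A_*))}{Ak(A)}\,dA+O(h^4)\le-ch^3+O(h^4).\qedhere
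\]
\end{proof}

\begin{lemma}\label{mono}
If $\alpha=1$ and $D$ is an interval or a ball, then $B$ is decreasing.
\end{lemma}
\begin{proof}
Let $D$ be centred at the origin. For positive radial functions, write $f\preceq\tilde f$ if $\tilde f/f$ is nonincreasing in $|x|$. This relation is closed under limits and under multiplication of either side by a positive constant. It is preserved by $e^{-tL}$. Indeed, the radial part of killed Brownian motion is a one-dimensional diffusion, so its transition density is totally positive of order two by the Karlin--McGregor theorem \cite{KM}.

Since $\varphi$ is radially decreasing, Trotter's formula shows that $f\preceq\tilde f$ is preserved if $f,\tilde f$ evolve by the second equation of \eqref{sh} with coefficients $A(t)\le\tilde A(t)$. Fix $A_*<s<\tilde s$. Constant coefficients and $f=\tilde f=\varphi$ give, for large times, $\psi_s\preceq\psi_{\tilde s}$.

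Let $P(a)$ and $\sigma(a)$ be the values of $(\varphi,v_s)$ and $(\varphi^2,v_s)$ at the time when $A_s=a$. Define $\tilde P,\tilde\sigma$ in the same way for $\tilde s$. By \eqref{mass},
\begin{equation}\label{dP}
P'(a)=-1+(\lambda_1+m_*)\frac{P(a)}{a\sigma(a)},
\end{equation}
and likewise for $\tilde P$. As $a\nearrow s$ we have $P,\sigma\to0$, while $\tilde P(s),\tilde\sigma(s)>0$.

Put $a_0=\max\{B(s),B(\tilde s)\}$. Suppose that $a\in(a_0,s)$ and $\tilde\sigma>\sigma$ on $(a,s)$. Translate both solutions so that they reach the level $a$ at time $0$. Since $\dot A=-A\sigma(A)$, we have $\tilde A\ge A$ for $t\le0$. By \eqref{pos}, $v(0)\preceq\tilde v(0)$. Chebyshev's integral inequality then gives $\tilde\sigma/\tilde P\ge\sigma/P$ at $a$. The same holds at each level in $[a,s)$, so \eqref{dP} yields
\[
\tilde P(a)-P(a)\ge\tilde P(s)>0,\qquad\mbox{and hence}\qquad\tilde\sigma(a)>\sigma(a).
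\]
By continuation these inequalities hold on all of $(a_0,s)$. Since $\tilde P(a)\to0$ as $a\searrow B(\tilde s)$, we conclude that $B(\tilde s)<B(s)$.
\end{proof}

\section{Periodic solutions and asymptotics as $r\to0$ for the shadow system}

For small $r>0$ an outbreak takes $A$ from $s$ to about $B(s)$. The prey then recovers during a time of order $1/r$, while the predator is exponentially rare. We first choose $s$ and $\kappa$ so that these two phases form an attracting loop.

\subsection{The singular cycle}

\begin{proposition}\label{sing}
There exist $\kappa>0$ and $A_+\in(A_*,1/\kappa)$ such that, with $A_-=B(A_+)$,
\begin{equation}\label{cyc}
\int_{A_-}^{A_+}\frac{\rho(A)}{g(A)}\,dA=0,\qquad0\le\vartheta B'(A_+)<1,\qquad\mbox{where }\ \vartheta=\frac{\rho(A_-)g(A_+)}{\rho(A_+)g(A_-)}.
\end{equation}
If $\alpha=1$ and $D$ is an interval or a ball, we can also arrange that \eqref{beta} holds.
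\end{proposition}
\begin{proof}
For $s>A_*$ and $0\le\kappa<1/s$, put
\[
F(s,\kappa)=\int_{B(s)}^s\frac{\rho(A)}A\,\frac{1-\kappa A_*}{1-\kappa A}\,dA.
\]
The $\kappa$-derivative of the last fraction is $(A-A_*)/(1-\kappa A)^2$, so $\partial_\kappa F>0$. Also $F\to\infty$ as $\kappa\nearrow1/s$. By Lemma \ref{small} there is a maximal interval $I=(A_*,s_1)$, $s_1\le\infty$, on which $F(s,0)<0$. On $I$ the equation $F=0$ defines a $C^1$ function $\kappa(s)\in(0,1/s)$. We have $\kappa(s)\to0$ as $s\nearrow s_1$. If $s_1=\infty$ this is clear, and otherwise it follows from $F(s_1,0)=0$.

Let $\mu(s)$ be the value of $\vartheta B'(A_+)$ for $A_+=s$ and $\kappa=\kappa(s)$. It is continuous on $I$, and
\[
-\kappa'(s)\,\partial_\kappa F=\partial_sF=(1-\kappa A_*)\frac{\rho(s)}{g(s)}\,(1-\mu(s)).
\]
There are points arbitrarily near $s_1$ with $\kappa'(s)<0$, and at such points $\mu<1$. Since $B<A_*$ and $B(A_*+)=A_*$, there is also a point of $I$ with $B'<0$. There $\mu>0$, because $\vartheta<0$. So the interval $\mu(I)$ meets $(0,1)$, which proves the first assertion.

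In the situation of Lemma \ref{mono}, $\mu\ge0$ on all of $I$. We may then take $s$ with $\kappa'(s)<0$ and $\kappa(s)$ so small that \eqref{beta} holds.
\end{proof}

\subsection{Existence and stability}

\begin{theorem}\label{shcyc}
Let $\kappa,A_\pm$ be as in Proposition \ref{sing}. For all small $r>0$, system \eqref{sh} has a linearly stable periodic solution with $A>0$ and $v>0$, which crosses $\{A=A_*\}$ transversally.
\end{theorem}
\begin{proof}
Write $\bar z=z_{A_+}$, $\bar z(0)=(A_*,\bar v)$, $\Gamma=\Gamma_{A_+}$, $\rho_+=\rho(A_+)$ and $\bar y=\partial_sv_s(0)|_{s=A_+}$. Let $z=(A,v)$ be the solution of \eqref{sh} with $z(0)=(A_*,v_0)$. Let $T$ be the second positive zero of $A-A_*$, and put $P_r(v_0)=v(T)$. We shall prove that, as $(r,v_0)\to(0+,\bar v)$, the first two positive zeros exist and are transversal, and
\begin{equation}\label{claim}
P_r(v_0)\to\bar v,\qquad DP_r(v_0)\to\mathcal T\mbox{ in norm},\qquad\mathcal Ty:=\vartheta\,(\Gamma y)\,\bar y.
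\end{equation}
The rank one operator $\mathcal T$ has spectral radius $|\vartheta\Gamma\bar y|=\vartheta B'(A_+)<1$. So the theorem follows from \eqref{claim} and Lemma \ref{fix}. The fixed point is nonnegative because it is the limit of the iterates of $\bar v>0$.

It suffices to prove the claim along a subsequence of an arbitrary sequence $(r,v_0)\to(0+,\bar v)$. The symbol $o(1)$ refers to this limit. By continuous dependence, $z\to\bar z$ on bounded time intervals.

{\bf Step 1.} The slow passage. Let $J\subset(0,1/\kappa)$ be a compact interval containing $[A_-,A_+]$ in its interior. Let $X$ solve $X'=g(X)$, $X(0)=A_-$, and define $0<S_*<S$ by $X(S_*)=A_*$, $X(S)=A_+$. Put
\[
\Theta(A)=\int_{A_-}^A\frac{da}{g(a)},\qquad\Phi(A)=\int_{A_-}^A\frac{\rho(a)}{g(a)}\,da.
\]
Then $\Theta(X(\tau))=\tau$. By \eqref{cyc}, $\Phi\circ X$ is negative on $(0,S)$ and positive on $(S,\infty)$. Fix $\theta>0$ such that $\theta<S_*<S-\theta$ and $X(S+\theta)$ is interior to $J$. As long as $A\in J$ and $N,\|w\|\le1$, \eqref{mov} gives
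\begin{equation}\label{inv}
\tfrac d{dt}\big(\Theta(A)-rt\big)=O(N),\qquad\tfrac d{dt}\big(\Phi(A)-r\ell\big)=O(N+r^2).
\end{equation}

Let $\nu>0$ be small. Choose $t_0>0$ so that $N$, $\|w\|$ and $|A-A_-|$ are less than $\nu$ at time $t_0$ for $\bar z$, and hence eventually for $z$. Let $t_1$ be the largest $t\le(S+\theta)/r$ such that
\[
A\in J,\quad\|w\|\le1,\quad N\le\nu\quad\mbox{on }[t_0,t],\qquad\int_{t_0}^tN\le\sqrt\nu .
\]
Since $rt_0\to0$ and $r\ell(t_0)\to0$, \eqref{west} and \eqref{inv} show that eventually, on $[t_0,t_1]$,
\[
\|w\|\le C\nu,\qquad A=X(rt)+O(\sqrt\nu),\qquad r\ell=\Phi(X(rt))+O(\sqrt\nu),
\]
with constants independent of $\nu$. For small $\nu$ it follows that
\begin{equation}\label{three}
\dot\ell\le-c\ \mbox{ if }rt\le\theta,\qquad r\ell\le-c\ \mbox{ if }\theta\le rt\le S-\theta,\qquad\dot\ell\ge c\ \mbox{ if }rt\ge S-\theta.
\end{equation}
Hence $N\le\nu(e^{-c(t-t_0)}+e^{-c(t_1-t)})$ with a smaller $c$, still independent of $\nu$, and so $\int_{t_0}^{t_1}N\le C\nu<\sqrt\nu$. Moreover, $A$ stays in the interior of $J$, and $rt_1<S+\theta$ because $\ell<0$. By maximality $N(t_1)=\nu$, and then $rt_1\ge S-\theta$ by \eqref{three}.

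We now fix $\nu$ and put $\varpi(t)=e^{-ct}+e^{-c(t_1-t)}$, with $c$ small. Then
\begin{equation}\label{bds}
N\le C\varpi,\qquad|\dot A|+\|w\|+\|\dot w\|\le C(r+\varpi)\qquad\mbox{on }[t_0,t_1].
\end{equation}
The bound on $w$ comes from \eqref{west}. For $\dot w$ we apply \eqref{var} to the linearised solution $\dot z$, whose coordinates are $(\dot A,\dot\ell,\dot w)$. As $\nu$ is small, this gives $\frac d{dt}\|\dot w\|\le-\frac\gamma2\|\dot w\|+C(r+\varpi)$.

{\bf Step 2.} The return. Uniformly on $[t_0,t_1]$,
\begin{equation}\label{ref}
A=X(rt)+O(\varpi)+o(1),\qquad r\ell=\Phi(X(rt))+O(\varpi)+o(1).
\end{equation}
Indeed, this holds on each fixed interval $[t_0,\tau]$ because $z\to\bar z$. By \eqref{inv} and \eqref{bds}, the additional error on $[\tau,t]$ is $O(e^{-c\tau}+\varpi(t)+r)$, and $\tau$ is arbitrary.

For fixed $\tau$ we have $r\ell(t_1-\tau)=o(1)$, since $\dot\ell$ is bounded. So $\Phi(X(rt_1))=O(e^{-c\tau})+o(1)$ for every $\tau$, and therefore $rt_1\to S$. By compactness, $z(t_1+\cdot)$ converges along a subsequence, locally uniformly on $(-\infty,0]$, to a solution of \eqref{sh} with $r=0$. By \eqref{bds} and \eqref{ref}, the limit satisfies
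\[
N>0,\qquad N+\|w\|+|A-A_+|\le Ce^{ct}.
\]
For this limit $\dot\ell-\rho_+$ is integrable at $-\infty$, so $N$, $v$ and $A-A_+$ are $O(e^{\rho_+t})$. By Proposition \ref{out}(i) it is a translate of $\bar z$.

On $(0,t_1]$ the function $A-A_*$ can vanish only where $\theta\le rt\le S-\theta$. There $\dot A=rg(A)+O(e^{-c/r})\ge cr$. So it has exactly one zero $t_*$ in $(0,t_1]$, and $rt_*\to S_*$. By continuous dependence, the next zero $T$ exists and is transversal, $T-t_1$ converges, and $z(T+\cdot)\to\bar z$ locally uniformly on $\BR$. In particular, $P_r(v_0)\to\bar v$.

{\bf Step 3.} The derivative before $t_*$. Take unit vectors $y\in L^2$, which may vary along the sequence. We may assume that $\Gamma y\to l$. Let $Z$ be the linearised solution along $z$ with $Z(0)=(0,y)$, and let $(\xi,\zeta,\omega)$ be its coordinates. Both $t_*$ and $t_1-t_*$ are comparable to $1/r$. So, with a smaller $c$ on the right-hand sides,
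\[
\varpi\le Ce^{-ct}\ \mbox{ on }[t_0,t_*],\qquad\varpi\le Ce^{-c(t_1-t)}\ \mbox{ on }[t_*,t_1].
\]
Lemma \ref{forw} applies on $[t_0,t_*]$. Since $\dot A=rg(A)+O(N)$, it gives $\frac d{dt}(\xi/g(A))=O((1+t)e^{-ct})$. With $p=\xi(t_*)/g(A_*)$ we obtain
\begin{equation}\label{xi}
\xi=pg(A)+O((1+t)e^{-ct})\qquad\mbox{on }[t_0,t_*].
\end{equation}
Pass to the limit at a fixed $t$ and then let $t\to\infty$. By Proposition \ref{out}(iv), $pg(A_-)\to l$. Next integrate the second inequality in \eqref{var}. Since $\int_{t_0}^{t_*}\mathcal R\le C$, \eqref{xi} and \eqref{ref} give
\begin{equation}\label{z1}
r\zeta(t_*)=p\int_0^{S_*}\rho'(X)g(X)\,d\tau+o(1)=-p\rho(A_-)+o(1).
\end{equation}

{\bf Step 4.} The derivative after $t_*$. Let $t_2=t_1-K$, with a constant $K$ to be chosen. Since $\dot\ell(t_2)\ge c$, we can add a multiple of $\dot z$ to $Z$ so that the coordinates $(\hat\xi,\hat\zeta,\hat\omega)$ of the resulting solution $\hat Z$ satisfy $\hat\zeta(t_2)=0$. Put $M=\sup_{[t_*,t_2]}(|\hat\xi|+\|\hat\omega\|)$. Integrating the second inequality in \eqref{var} backwards from $t_2$ gives
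\[
|\hat\zeta(t)|\le CM(t_2-t)\qquad\mbox{on }[t_*,t_2].
\]
Integrating the other two forwards from $t_*$ then gives
\[
M\le C\big(|\hat\xi(t_*)|+\|\hat\omega(t_*)\|\big)+Ce^{-cK}M,
\]
with $C$ independent of $K$. We fix $K$ so that the last term can be absorbed.

At time $t_*$ we have $\dot A\ge cr$ and $|\dot\ell|+\|\dot w\|\le Cr$, by \eqref{bds} and $\rho(A_*)=0$. As $\hat Z-Z$ is a multiple of $\dot z$, it follows that at $t_*$,
\begin{equation}\label{match}
|\hat\zeta-\zeta|+\|\hat\omega-\omega\|\le C|\hat\xi-\xi|\le C(1+|\hat p|),\qquad\hat p:=\hat\xi(t_*)/g(A_*).
\end{equation}
Hence $M\le C(1+|\hat p|)$. Arguing as in Step 3, we find
\begin{equation}\label{xi2}
\hat\xi=\hat pg(A)+O\big(M(1+t_1-t)e^{-c(t_1-t)}\big)\qquad\mbox{on }[t_*,t_2],
\end{equation}
and $-r\hat\zeta(t_*)=\hat p\rho_++o(1+|\hat p|)$. Comparing this with \eqref{z1} and \eqref{match} gives
\[
\hat p\rho_+=p\rho(A_-)+o(1+|\hat p|).
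\]
So $\hat p$ and $M$ are bounded, and $\hat pg(A_+)\to\vartheta l$.

By compactness, along a subsequence $\hat Z(T+\cdot)$ converges locally uniformly on $\BR$ to a linearised solution $Z_\infty$ along $\bar z$. As $t\to-\infty$, its coordinates satisfy $\xi\to\vartheta l$ by \eqref{xi2}, $\zeta=O(|t|)$ and $\omega=O(1)$. Along $\bar z$ we have $N=O(e^{\rho_+t})$. So \eqref{coord} and the first inequality in \eqref{var} give $Z_\infty-(\vartheta l,0)=O(|t|e^{\rho_+t})$. By Proposition \ref{out}(ii), $Z_\infty-\vartheta l\,\partial_sz_s|_{s=A_+}$ is a multiple of $\dot{\bar z}$.

Finally, $DP_r(v_0)y$ is the projection of $Z(T)$, or equivalently of $\hat Z(T)$, onto $\{0\}\times L^2$ along $\dot z(T)$. It therefore converges to $\vartheta l\bar y$. The unit vectors $y$ were arbitrary, so \eqref{claim} is proved.
\end{proof}

\section{Asymptotics as $d_1/d_2\to\infty$}\label{sec6}

In this section we fix $r_0>0$ and $\kappa\in(0,1/A_*)$, and consider \eqref{sh} with $r=r_0$. The parameters \eqref{par} tend, with $\varepsilon,\delta>0$, to
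\[
\pi_0=\Big(0,\ 0,\ r_0,\ r_0\kappa\Big/\!\int_D\varphi^3,\ m_*\Big).
\]
Let $S_\pi(t)$ be the semiflow of \eqref{eps} on $\bE$. We identify $(A,v)$ with $(A\varphi,v)$. For $(u,v)\in\bE$, let $S_0(t)(u,v)$ be the solution of \eqref{sh} starting from $((u,\varphi),v)$.

\subsection{Convergence of semiflows}

\begin{lemma}\label{conv}
Let $\bar z_0\in\BR\varphi\times E$, and suppose that $S_0(t)\bar z_0$ exists on $[0,T]$. As $(\pi,z_0)\to(\pi_0,\bar z_0)$, the solution $S_\pi(t)z_0$ eventually exists on $[0,T]$, and
\[
S_\pi(t)z_0\to S_0(t)\bar z_0,\qquad\partial_tS_\pi(t)z_0\to\partial_tS_0(t)\bar z_0,\qquad DS_\pi(t)(z_0)\to DS_0(t)(\bar z_0)
\]
in $\bE$, in $\bE$ and in operator norm, respectively, locally uniformly in $t\in(0,T]$.
\end{lemma}
\begin{proof}
Let $\Pi=(\cdot,\varphi)\varphi$. The linear semigroup of \eqref{eps} is $\bT_\varepsilon(t)=\bT_0(t)+\bR(t/\varepsilon)$, where
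\[
\bT_0(t)=\mathrm{diag}(\Pi,e^{-tL}),\qquad\bR(\tau)=\mathrm{diag}\big(e^{-\tau(L-\lambda_1)}(I-\Pi),0\big).
\]
By analyticity and the spectral gap, for $j=0,1$ the derivative $\bR^{(j)}(\tau)$ has norm at most $C\tau^{-j}e^{-c\tau}$ on $L^q$ and on $E$, and at most $C\tau^{-j-1/2}e^{-c\tau}$ from $L^q$ to $E$. The same bounds without the exponential factor hold for $\bT_\varepsilon^{(j)}(t)$, uniformly for $0\le\varepsilon\le1$ and $t\le T$.

Let $F_\pi$ denote the reaction terms in \eqref{eps}. Then $z=S_\pi(\cdot)z_0$ solves
\[
z(t)=\bT_\varepsilon(t)z_0+\int_0^t\bT_\varepsilon(t-s)F_\pi(z(s))\,ds,
\]
and $S_0$ is given by the same formula with $\pi=\pi_0$. We have $\bR(t/\varepsilon)\bar z_0=0$ and $\int_0^T\|\bR(s/\varepsilon)\|_{L^q\to E}\,ds=O(\varepsilon)$. So the singular Gronwall lemma \cite[Lemma 7.1.1]{He} gives existence and uniform convergence on $[0,T]$.

The derivatives in the initial datum solve the linearised integral equation and are uniformly bounded. The norm $e(t)$ of their difference satisfies
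\[
e(t)\le Ce^{-ct/\varepsilon}+o(1)+C\int_0^t(t-s)^{-1/2}e(s)\,ds .
\]
Hence $e(t)\le Ce^{-ct/\varepsilon}+o(1)$.

Fix $t_0>0$ and put $G=F_\pi(z)$. By the integral equation and the bound $\|\bT_\varepsilon'(t)\|_{L^q\to L^q}\le C/t$, the function $z$ is uniformly $\frac34$-H\"older on $[t_0,T]$ with values in $L^q\times L^q$. So is $G$, because $z$ is bounded in $L^\infty\times L^\infty$. For $t>t_0$,
\[
\dot z(t)=\bT_\varepsilon'(t-t_0)z(t_0)+\bT_\varepsilon(t-t_0)G(t)+\int_{t_0}^t\bT_\varepsilon'(t-s)\big(G(s)-G(t)\big)\,ds .
\]
For $t\ge2t_0$, the contribution of $\bR$ to the right-hand side is $O(\varepsilon^{3/4})$ in $\bE$. The remaining terms converge uniformly, since $G$ converges uniformly and the integrand is bounded in $\bE$ by $C(t-s)^{-3/4}$.
\end{proof}

\subsection{Steady states}

\begin{proposition}\label{steady}
For $\pi$ near $\pi_0$, system \eqref{eps} has exactly one coexistence state $z_\pi$, and $z_\pi\to z_*$ in $\bE$. Every other nonzero nonnegative steady state has the form $(u,0)$, where the lowest eigenvalue of $L-u+m$ is negative.
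\end{proposition}
\begin{proof}
{\bf Step 1.} Let $(u,v)$ be nonzero nonnegative steady states along a sequence $\pi\to\pi_0$. Since $m>0$, we have $u\ne0$. Testing the first equation with $u$ gives
\begin{equation}\label{en}
\varepsilon^{-1}((L-\lambda_1)u,u)+b\int_Du^3+\int_Du^2v=r\|u\|^2 .
\end{equation}
Hence $\|u\|\le C$ by H\"older's inequality, and $\hat u=u/\|u\|\to\varphi$ in $L^2$ by the spectral gap. By \eqref{sup}, $\|\hat u\|_\infty\le C$. Along a subsequence, $\|u\|\to A$. Testing with $\varphi$ gives
\begin{equation}\label{orth}
\big(\hat u(r-bu-v),\varphi\big)=0.
\end{equation}

If $v=0$, then \eqref{orth} yields $A=1/\kappa$. The quadratic form of $L-u+m$ at $\psi_{1/\kappa}$ then tends to $-\rho(1/\kappa)<0$. This proves the last assertion.

Now let $v\ne0$ and $\hat v=v/\|v\|$. By the second equation and \eqref{sup}, $\hat v$ is bounded in $L^\infty$ and in the form domain of $L$. Along a subsequence it converges in $L^2$ to some $\psi\ge0$ with $\|\psi\|=1$. By \eqref{en}, $\|v\|\int\hat u^2\hat v\le r$, and the integral tends to $(\varphi^2,\psi)>0$. So we may assume that $\|v\|\to N<\infty$. In the limit, $(L-A\varphi+m_*)\psi=0$. Therefore $A=A_*$ and $\psi=\psi_*$, and \eqref{orth} gives $N=N_*$. Thus $(u,v)\to z_*$ boundedly and in $L^2$. Applying $L^{-1}$ to the equations, we get convergence in $\bE$.

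{\bf Step 2.} By Proposition \ref{lin}, for all but countably many $t>0$ the compact operator $DS_0(t)(z_*)$ does not have the eigenvalue $1$. Fix such a $t$. By Lemmas \ref{fix} and \ref{conv}, $S_\pi(t)$ has exactly one fixed point $z_\pi=(u,v)$ near $z_*$, and $z_\pi\to z_*$. For small $s>0$, $S_\pi(s)z_\pi$ is also such a fixed point. So $z_\pi$ is a steady state, and by Step 1 no other steady state is a coexistence state.

It remains to check positivity. The function $u$ is an eigenfunction, with eigenvalue $\lambda_1$, of $L$ plus a uniformly small potential. The function $v$ is an eigenfunction, with eigenvalue $0$, of $H_{A_*}$ plus a uniformly small potential. By the spectral gaps both are ground states, and so they have constant sign. Both are positive because $z_\pi\to z_*$.
\end{proof}

\section{Asymptotics as $t\to\infty$}

We can now prove the main results. In both theorems $D\subset\BR^n$, $n\ge1$, is an arbitrary bounded domain and $\alpha\in(0,1]$. By \eqref{par}, it is enough to prove each assertion for \eqref{eps} and all $\pi$ with $\varepsilon,\delta>0$ in a neighbourhood of a suitable $\pi_0$. Indeed, once $d_2/d_1$ is small, such $\pi$ correspond to a nonempty open set of positive coefficients $(a_i,b_i,c_i)_{i=1,2}$.

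\subsection{Instability and generic nonconvergence}

\begin{theorem}\label{main1}
There is $R=R(D,\alpha)$ such that, whenever $d_1>Rd_2$, the following hold for all coefficients $(a_i,b_i,c_i)_{i=1,2}$ in a nonempty open subset of $(0,\infty)^6$.
\begin{enumerate}
\item[\rm(i)] System \eqref{LV} has exactly one coexistence state.
\item[\rm(ii)] The linearisation at this state has a pair of nonreal eigenvalues with positive real part.
\item[\rm(iii)] The initial data whose solutions converge in $L^1\times L^1$ as $t\to\infty$ form a meagre subset of $L^\infty_+\times L^\infty_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\kappa$ satisfying \eqref{beta}, and $r_0$ so small that Proposition \ref{lin} gives a nonreal eigenvalue $\sigma$ with $\mathrm{Re}\,\sigma>0$. Assertion (i) is part of Proposition \ref{steady}.

Take $t>0$ with $e^{t\sigma}\notin\BR$. Then $e^{t\sigma}$ is an isolated eigenvalue of $DS_0(t)(z_*)$. By Lemma \ref{conv}, the compact operator $DS_\pi(t)(z_\pi)$ has an eigenvalue close to it. This operator equals $e^{t\mathcal A}$, where $\mathcal A$ is the linearisation at $z_\pi$. The spectral mapping theorem for the point spectrum gives (ii).

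We prove (iii) in two steps, with $\pi$ fixed.

{\bf Step 1.} Data with a vanishing component form a nowhere dense set, so suppose that both components are nontrivial. If the solution converges in $L^1\times L^1$, then by precompactness it converges uniformly to a nonnegative steady state. The limit is not $(0,0)$, since otherwise $\frac d{dt}(u,\varphi)\ge\frac r2(u,\varphi)$ for large $t$. Nor is it of the form $(u_\infty,0)$ with $u_\infty\ne0$. In that case, by Proposition \ref{steady}, the scalar product of $v$ with the ground state of $L-u_\infty+m$ would grow exponentially. Hence the limit is $z_\pi$. So, for any fixed $\eta>0$, the datum belongs to one of the closed sets
\[
K_j=\{z_0\in L^\infty_+\times L^\infty_+:\ \|S_\pi(t)z_0-z_\pi\|_\infty\le\eta\mbox{ for all }t\ge j\},\qquad j\ge1.
\]

{\bf Step 2.} We show by a standard cone argument that, for small $\eta$, no $K_j$ has an interior point relative to $L^\infty_+\times L^\infty_+$. On $L^2\times L^2$ write $y=y^u+y^s$, where $y^u$ is the spectral component of the compact operator $e^{\mathcal A}$ corresponding to the eigenvalues of modulus greater than one. By (ii) this projection is not zero. In an equivalent norm, for some $\theta>0$,
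\[
|e^{\mathcal A}y^u|\ge(1+3\theta)|y^u|,\qquad|e^{\mathcal A}y^s|\le(1+\theta)|y^s| .
\]
The difference $y(t)$ of two solutions starting in $K_j$ is bounded, and satisfies
\[
|y(i+1)-e^{\mathcal A}y(i)|\le C\eta|y(i)|,\qquad i\ge j.
\]
For small $\eta$, the inequality $|y^u|>|y^s|$ would therefore be preserved and would force exponential growth. Thus $|y^u(j)|\le|y^s(j)|$.

Suppose that $z_0$ is a relative interior point of $K_j$. For $f\in L^\infty\times L^\infty$, apply the above to the data $z_0+hf^+$ and $z_0+hf^-$, divide by $h$, and let $h\searrow0$. We find that the time-$j$ linearised evolution operator along $S_\pi(\cdot)z_0$ maps bounded functions, and hence all of $L^2\times L^2$, into the proper closed cone $\{|y^u|\le|y^s|\}$.

However, this operator has dense range. Indeed, its adjoint is the evolution operator of an equation $\dot y+\mathcal Ly=V(t)y$, with $\mathcal L\ge0$ self-adjoint and $V(t)$ uniformly bounded. Such an operator is injective by backward uniqueness \cite{LiM}. This contradiction proves (iii).
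\end{proof}

\subsection{Stable periodic solutions}

\begin{theorem}\label{main2}
There is $R=R(D,\alpha)$ such that, whenever $d_1>Rd_2$, the following hold for all coefficients $(a_i,b_i,c_i)_{i=1,2}$ in a nonempty open subset of $(0,\infty)^6$.
\begin{enumerate}
\item[\rm(i)] System \eqref{LV} has exactly one coexistence state.
\item[\rm(ii)] It has a nonconstant, linearly stable, time-periodic solution $(\tilde u,\tilde v)$ with $\tilde u,\tilde v>0$ in $D$. For every solution $(u,v)$ starting sufficiently close to this orbit in $L^\infty\times L^\infty$, there is $\tau\in\BR$ such that
\[
\|u(t)-\tilde u(t+\tau)\|_\infty+\|v(t)-\tilde v(t+\tau)\|_\infty\le Ce^{-ct},\qquad t\ge0.
\]
\end{enumerate}
If $\alpha=1$ and $D$ is an interval or a ball, the open set can be chosen so that the conclusions of Theorem \ref{main1} hold on it as well.
\end{theorem}
\begin{proof}
Take $\kappa$ from Proposition \ref{sing}, and $r_0$ so small that Theorem \ref{shcyc} applies. Assertion (i) follows from Proposition \ref{steady}.

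Let $\bar z_0=(A_*\varphi,v_0)$ be the point of the shadow cycle given by the fixed point $v_0$ of $P_{r_0}$, and let $T$ be its return time. By smoothing, $\bar z_0\in\bE$. Consider the hyperplane
\[
\Sigma=\{(u,v)\in\bE:(u,\varphi)=A_*\}.
\]
The Poincar\'e map of $S_0$ on $\Sigma$ is $(u,v)\mapsto(A_*\varphi,P_{r_0}(v))$. Its derivative $\mathcal T_0$ at $\bar z_0$ is compact, and each nonzero eigenvalue of $\mathcal T_0$ is an eigenvalue of $DP_{r_0}(v_0)$ on $L^2$. So $\mathcal T_0$ has spectral radius less than one.

By transversality and Lemma \ref{conv}, for $\pi$ near $\pi_0$ the semiflow $S_\pi$ has a $C^1$ Poincar\'e map $\mathcal P_\pi$ on a neighbourhood of $\bar z_0$ in $\Sigma$, with return time near $T$. Moreover, $\mathcal P_\pi(z)\to\bar z_0$ and $D\mathcal P_\pi(z)\to\mathcal T_0$ as $(\pi,z)\to(\pi_0,\bar z_0)$. Lemma \ref{fix} gives a linearly stable periodic solution of \eqref{eps}. It is nonconstant because it crosses $\Sigma$ transversally. It is nonnegative because its initial value is the limit of $\mathcal P_\pi^j(\bar z_0)$ and $\bar z_0\ge0$. Its components are nontrivial, and hence strictly positive. The exponential estimate follows from linear stability, as recalled in Section 2.2.

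For $\alpha=1$ on an interval or a ball, Proposition \ref{sing} lets us assume \eqref{beta}. After decreasing $r_0$ if necessary, the proof of Theorem \ref{main1} applies with the same $\pi_0$.
\end{proof}

\end{document}
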